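\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\lie}{\mathfrak}
\newcommand{\g}{\lie g}
\newcommand{\h}{\lie h}
\newcommand{\lev}{\lie l}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lpsi}{\leq_\Psi}
\newcommand{\lt}[1]{\langle #1\rangle}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Koszul algebras of invariants and a characterization of faces}
\author{Claude}
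\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite-dimensional module for a semisimple Lie algebra $\g$.
Chari, Khare and Ridenour attached a graded space of invariants
$\A_\Psi^\g$ to each set $\Psi$ of weights of $V$, and proved that it is a
Koszul algebra when $\Psi$ is the set of weights on a proper face of the
weight polytope. We prove that no other set of nonzero weights gives a
Koszul algebra, and we determine the global dimension of every
interval-closed truncation. We also identify $\A_\Psi^\g$ with an algebra of
invariants of a Levi subalgebra. This identification remains valid, and
yields an exact criterion for Koszulity, when $\Sym V$ is replaced by any
graded $\g$-module algebra generated by $V$. As an application, we prove
Greenstein's conjecture on the relations of $\A_\Psi^\g$ for the adjoint
representation.
\end{abstract}
\maketitle

\section*{Introduction}

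Let $\g$ be a complex semisimple Lie algebra and $V$ a finite-dimensional
$\g$-module. This paper concerns a family of algebras $\A_\Psi^\g$, indexed
by sets $\Psi$ of weights of $V$, which arise from the graded
representations of $\g\ltimes V$. They were introduced by Chari and
Greenstein \cite{CG} for the adjoint representation, with motivation from
quantum affine algebras. For general $V$, the main theorem of Chari, Khare
and Ridenour \cite{CKR} says that if $\Psi$ is the set of weights on a
proper face of the weight polytope, then $\A_\Psi^\g$ and three families of
its truncations are Koszul. Their global dimensions are at most
$N_\Psi=\sum_{\beta\in\Psi}\dim V_\beta$, with equality for some choice of
the truncations.

In the adjoint case, Greenstein \cite{G} observed that all interval-closed
truncations are Koszul. He described the quadratic relations in types $A$
and $C$, and conjectured that they behave similarly in all types. Greenstein
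and Mazorchuk \cite{GM} later established Koszul duality for semidirect
products of bialgebras with Koszul module algebras. As far as we know, it
has remained undecided whether faces are the only sets for which the theorem
of \cite{CKR} holds.

Our main result is that they are: for a nonempty set $\Psi$ of nonzero
weights, \emph{$\A_\Psi^\g$ is a Koszul algebra if and only if $\Psi$ is the
set of all weights on a proper face}. We replace the bound on the global
dimension by a formula, and say exactly which truncations attain $N_\Psi$.
We also show that the algebra attached to a face is isomorphic to an algebra
of invariants of a Levi subalgebra $\lev$, once highest weights are shifted
by $\rho-\rho_\lev$. Here $\Sym V$ may be replaced by any graded $\g$-module
algebra generated by $V$, Koszul or not. Finally, we use this isomorphism to
prove Greenstein's conjecture in types $B$, $D$, $E$, $F$ and $G$.

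The paper is arranged as follows. The results are stated in Section 1. In
Section 2 we describe the composition of intertwiners by a recursion. This
is the equation of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR,ES}, in
a form that applies at all dominant integral weights. Section 3 contains the
reduction to $\lev$. For individual multiplicity spaces, reductions of this
kind are known in much greater generality from the work of Roth \cite{Ro}
and Ressayre \cite{Re}; what we need is one that respects composition. (For
dynamical twists attached to Levi subalgebras, see also \cite{EE}.) In
Section 4 we reduce Greenstein's conjecture to a computation for orthogonal
Lie algebras, closely related to the theory of Weitzenb\"ock formulas
\cite{Br,CGH,SW}. The main theorem is proved in Section 5. Far from the
walls of the dominant chamber, the product in $\A_\Psi^\g$ approaches that
of a commutative ring. We show that Koszulity forces this ring to have the
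Hilbert series $(1-z)^{-N_\Psi}$, and that this happens only for faces.

\section{The Main Results}

We write $\Z_+$ for the set of non-negative integers. All algebras are over
$\C$.

\subsection{}

Fix a Cartan subalgebra $\h$ of $\g$, with roots $R$, positive roots $R^+$
and simple roots $\alpha_i$, $i\in I$. Let $P$ be the weight lattice, $P^+$
the set of dominant integral weights, $Q^+=\Z_+R^+$, and $\rho$ the half-sum
of $R^+$. Fix a nondegenerate invariant symmetric form on $\g$ which induces
a positive definite form on the real span $\h_\R^*$ of $P$. If $\g$ is
simple, we assume that long roots have squared length $2$.

For $\alpha\in R^+$, let $h_\alpha$ be the coroot, and choose
$x_\alpha^\pm\in\g_{\pm\alpha}$ with $(x_\alpha^+,x_\alpha^-)=1$. Put
$h_i=h_{\alpha_i}$ and $x_i^\pm=x_{\alpha_i}^\pm$. We write $\mu\gg0$ (resp.\
$\mu\to\infty$) to mean that $\min_i\mu(h_i)$ is sufficiently large (resp.\
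tends to infinity).

\subsection{}\label{alg}

Let $V(\mu)$ be the simple module of highest weight $\mu\in P^+$. For a
$\g$-module $M$, set
\[
H(\nu,M,\mu)=\Hom_\g(V(\nu),M\otimes V(\mu)).
\]
For $f\in H(\nu,M,\eta)$ and $g\in H(\eta,M',\mu)$, set
$f*g=(1\otimes g)\circ f\in H(\nu,M\otimes M',\mu)$.

Let $A=\bigoplus_{k\ge0}A[k]$ be a graded $\g$-module algebra with
$A[0]=\C$, generated by the finite-dimensional module $A[1]=V$. The
operation $*$, followed by multiplication in $A$, makes
\[
\A^\g=\bigoplus_{\mu,\nu\in P^+}\ \bigoplus_{k\ge0}H(\nu,A[k],\mu)
\]
an algebra graded by $k$. This is the algebra of invariants of \cite{CKR}.
Its degree zero part is spanned by the orthogonal idempotents
$1_\mu=\mathrm{id}_{V(\mu)}$.

Modules over such algebras are always assumed to satisfy
$M=\bigoplus_\mu1_\mu M$, and global dimension refers to all such left
modules. The algebra is \emph{Koszul} if each simple module $\C1_\mu$ has a
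graded projective resolution whose $j$th term is generated in degree $j$.

\subsection{}

Let $\Psi$ be a nonempty subset of $\wt(V)\setminus\{0\}$. For
$\gamma\in\Z_+\Psi$, let $d(\gamma)$ be the least number of terms in an
expression of $\gamma$ as a sum of elements of $\Psi$. Write $\mu\lpsi\nu$
if $\nu-\mu\in\Z_+\Psi$. For nonempty $F\subset P^+$, define the graded
subspace
\[
\A_\Psi(F)^\g=\bigoplus_{\mu,\nu\in F,\ \mu\lpsi\nu}
H(\nu,A[d(\nu-\mu)],\mu)\subset\A^\g,
\]
and put $\A_\Psi^\g=\A_\Psi(P^+)^\g$. Adjoining $0$ to $\Psi$ would change
none of these definitions. Let
\[
(\mu\lpsi)=\{\eta\in P^+:\mu\lpsi\eta\},\qquad
(\lpsi\nu)=\{\eta\in P^+:\eta\lpsi\nu\},
\]
and let $[\mu,\nu]_\Psi$ be their intersection. The set $F$ is
\emph{interval-closed} if $[\mu,\nu]_\Psi\subset F$ for all $\mu,\nu\in F$.
The three sets just defined are interval-closed.

We call $\Psi$ a \emph{face} if it consists of all the weights of $V$ on
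some proper face of the convex hull of $\wt(V)$. Since
$\sum_\beta(\dim V_\beta)\beta=0$, the origin lies in the relative interior
of this polytope. Hence $\Psi$ is a face if and only if there is
$\xi\in\h_\R^*$ with
\begin{equation}\label{xi}
(\xi,\beta)\le1\ \text{ for all }\beta\in\wt(V),\qquad
\Psi=\{\beta\in\wt(V):(\xi,\beta)=1\}.
\end{equation}
In that case we fix such a $\xi$ and put $J=\{i\in I:(\xi,\alpha_i)=0\}$.
For any $\Psi$, set
\[
V_\Psi=\bigoplus_{\beta\in\Psi}V_\beta,\qquad N_\Psi=\dim V_\Psi,\qquad
\lambda_\Psi=\sum_{\beta\in\Psi}(\dim V_\beta)\beta.
\]

\subsection{}\label{T1}

We can now state the main result.

\begin{thm}
Let $A=\Sym V$, and let $\Psi$ be any nonempty set of nonzero weights of
$V$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Psi$ is a face.
\item[(b)] $\A_\Psi^\g$ is a Koszul subalgebra of $\A^\g$.
\item[(c)] $\A_\Psi(F)^\g$ is a Koszul subalgebra of $\A^\g$ for every
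interval-closed $F$.
\item[(d)] For each $\gamma\in\Z_+\Psi$, there is a sequence of weights
$\mu\to\infty$ for which $\A_\Psi([\mu,\mu+\gamma]_\Psi)^\g$ is a Koszul
subalgebra of $\A^\g$.
\end{enumerate}
Suppose that these conditions hold and that $F$ is interval-closed. Then
$\gldim\A_\Psi(F)^\g$ is the largest $j$ for which there exist
$\mu,\nu\in F$ and $0\ne v\in(\wedge^jV_\Psi)_{\nu-\mu}$ with
\[
(x_i^+)^{\mu(h_i)+1}v=0\quad\text{for all }i\in J.
\]
It is at most $N_\Psi$, with equality if and only if
$F\cap(F+\lambda_\Psi)\ne\emptyset$. In particular, for $\mu\lpsi\nu$ in
$P^+$,
\begin{align*}
\gldim\A_\Psi([\mu,\nu]_\Psi)^\g=N_\Psi&\iff\mu+\lambda_\Psi\lpsi\nu,\\
\gldim\A_\Psi(\mu\lpsi)^\g=N_\Psi&\iff\mu+\lambda_\Psi\in P^+,\\
\gldim\A_\Psi(\lpsi\nu)^\g=N_\Psi&\iff\nu-\lambda_\Psi\in P^+.
\end{align*}
\end{thm}

\begin{rem}
The main theorem of \cite{CKR} is worded for a set $\Psi$ lying on a proper
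face, while its proof uses that $\Psi$ contains every weight on that face.
The theorem above shows that the latter reading is the only possible one.
Our proof does not use the results of \cite{CKR}.
\end{rem}

\subsection{}\label{T2}

For $\xi\in\h_\R^*$, let $\lev\supset\h$ be the Levi subalgebra whose roots
are those orthogonal to $\xi$. Let $R_\lev^+$ be the set of its roots lying
in $R^+$, and let $\rho_\lev$ be their half-sum. Its finite-dimensional
simple modules with real weights are the modules $L(\lambda)$ with highest
weight in
\[
P_\lev^+=\{\lambda\in\h_\R^*:\lambda(h_\alpha)\in\Z_+
\text{ for all }\alpha\in R_\lev^+\}.
\]
Write $H_\lev(\nu,M,\mu)=\Hom_\lev(L(\nu),M\otimes L(\mu))$, and put
\[
\delta=\rho-\rho_\lev.
\]
If $\beta$ is a simple root of $\lev$, then
$\delta(h_\beta)=\rho(h_\beta)-1\in\Z_+$. Thus $P^+ +\delta\subset P_\lev^+$.
Since $\xi$ need not be dominant, $\delta$ need not vanish on
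$\h\cap[\lev,\lev]$.

\begin{thm}
Let $A$ be any algebra as in \S\ref{alg}, and let $\Psi$ be a face, with
$\xi$ as in \eqref{xi}. Let $\bar A$ be the subalgebra of $A$ generated by
$V_\Psi$; it is a graded $\lev$-module algebra.
\begin{enumerate}
\item[(i)] For every $F\subset P^+$ there is an isomorphism of graded
algebras
\[
\A_\Psi(F)^\g\cong\bigoplus_{\mu,\nu\in F}
H_\lev(\nu+\delta,\bar A,\mu+\delta),
\]
where the product on the right is defined as in \S\ref{alg}.
\item[(ii)] Let $F$ be interval-closed, $B=\A_\Psi(F)^\g$ and $S=B[0]$. For
$\mu,\nu\in F$ there is an isomorphism of graded spaces
\[
1_\nu\Tor_j^B(S,S)1_\mu\cong
\{v\in\Tor_j^{\bar A}(\C,\C)_{\nu-\mu}:
(x_i^+)^{\mu(h_i)+1}v=0\ \ \forall\,i\in J\}.
\]
\item[(iii)] The algebra $\A_\Psi^\g$ is Koszul if and only if $\bar A$ is
Koszul. In all cases $\gldim\A_\Psi^\g=\gldim\bar A$.
\end{enumerate}
\end{thm}

\subsection{}\label{T3}

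Suppose now that $\g$ is simple, $V=\g$, $A=\Sym\g$, and $\Psi$ is a face.
Since $\A_\Psi^\g$ is Koszul, it is the path algebra of a quiver modulo
quadratic relations. To describe them, fix $\gamma\in\Psi+\Psi$ and
$\mu\in P^+$ with $\nu=\mu+\gamma\in P^+$. By \eqref{xi}, whenever $\gamma$
is a sum of two weights of $\g$, both lie in $\Psi$. Let $m$ be the number
of ordered decompositions of this kind. In the decomposition
\begin{equation}\label{paths}
X:=H(\nu,\g\otimes\g,\mu)=\bigoplus_{\beta\in\Psi,\ \mu+\beta\in P^+}
H(\nu,\g,\mu+\beta)*H(\mu+\beta,\g,\mu),
\end{equation}
each nonzero summand is a line, spanned by a \emph{path} $p_\beta$. Let
$t=\dim X\le m$ be the number of paths. The space of relations among them is
$\lie R=H(\nu,\wedge^2\g,\mu)\subset X$.

Following \cite{G}, call $\lie R$ \emph{generic} if it meets the span of any
$r$ paths in a space of dimension $\max(0,r+\dim\lie R-t)$. We call
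$(\mu,\gamma)$ \emph{exceptional} if $m\ge4$, both $m$ and $t$ are even, and
\begin{equation}\label{hyper}
(\mu+\rho,\beta_0-\beta_0')=0,
\end{equation}
where $\gamma=\beta_0+\beta_0'$ is the decomposition for which
$|(\rho,\beta_0-\beta_0')|$ is least. In the types considered below, this
decomposition is unique up to order. Finally, put
\[
w_\beta=(\mu+\rho,\beta-\tfrac12\gamma)+\tfrac12|\beta-\tfrac12\gamma|^2.
\]

\begin{thm}
Assume that $\g$ is not of type $C_n$, $n\ge3$. If $m=1$, then $\lie R=0$.
If $t\ge2$, then $\dim\lie R=\lfloor t/2\rfloor$ and the following hold.
\begin{enumerate}
\item[(i)] If $(\mu,\gamma)$ is not exceptional, then $\lie R$ is generic.
After rescaling the paths, it has the basis
\[
\sum_\beta w_\beta^{2k}\,p_\beta,\qquad0\le k<\lfloor t/2\rfloor.
\]
\item[(ii)] If $(\mu,\gamma)$ is exceptional, then $t\ge4$ and $\lie R$ is
not generic.
\end{enumerate}
\end{thm}

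Thus the relations are generic when $t=2,3$, and for fixed $\gamma$ they are
generic outside a proper Zariski closed set of weights. If $t$ takes only
the values $0$ and $m$, then the non-generic locus is either empty or is cut
out, among the weights with $t>0$, by the linear equation \eqref{hyper}.
Together with the dimension formula, these are the assertions proved for
types $A$ and $C$ in \cite[Theorem 2]{G} and conjectured there for all
types. (The algebra $\mathbf S_\Psi^\g$ of \cite{G} is our
$\A_{-\Psi}^\g$.)

\section{Leading terms of intertwiners}

In this section we express the product $*$ in terms of weight vectors. We
work with a Levi subalgebra $\lev$ as in \S\ref{T2}; the choice $\xi=0$
gives $\lev=\g$.

\subsection{}\label{PRV}

For each $\mu\in P_\lev^+$, fix a highest weight vector $v_\mu\in L(\mu)$.
Let $v_\mu^*$ be the linear form which is $1$ on $v_\mu$ and vanishes on the
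other weight spaces. Let $M$ be a finite-dimensional $\lev$-module on which
$\h$ acts semisimply with real weights. The \emph{leading term} of
$f\in H_\lev(\nu,M,\mu)$ is
\[
\lt f=(1\otimes v_\mu^*)f(v_\nu)\in M_{\nu-\mu}.
\]
It is natural in $M$. We recall a classical result \cite{PRV}.

\begin{lem}
The map $f\mapsto\lt f$ is an isomorphism of $H_\lev(\nu,M,\mu)$ onto
\[
\{v\in M_{\nu-\mu}:(x_\beta^+)^{\mu(h_\beta)+1}v=0
\text{ for every simple root $\beta$ of $\lev$}\}.
\]
\end{lem}

Decomposing $M'\otimes L(\mu)$ into isotypic components shows that $*$ gives
an isomorphism
\begin{equation}\label{split}
\bigoplus_{\eta\in P_\lev^+}H_\lev(\nu,M,\eta)\otimes H_\lev(\eta,M',\mu)
\ \cong\ H_\lev(\nu,M\otimes M',\mu).
\end{equation}

\subsection{}\label{rec}

Put $q_\lev(\zeta)=\frac12|\zeta+\rho_\lev|^2$. For
$z\in(M\otimes M')_{\nu-\mu}$, let $z_\zeta$ denote its component in
$M_{\nu-\zeta}\otimes M'_{\zeta-\mu}$. Condition (b) below is the equation of
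\cite{ABRR}, and we derive it from the Casimir element as in
\cite[\S8]{ES}. Condition (a) supplies the components which that equation
leaves undetermined at integral weights.

\begin{prop}
Let $f\in H_\lev(\nu,M,\eta)$ and $g\in H_\lev(\eta,M',\mu)$. Then
$z=\lt{f*g}$ is the unique element of $(M\otimes M')_{\nu-\mu}$ such that
\begin{enumerate}
\item[(a)] $z_\eta=\lt f\otimes\lt g$, and $z_\zeta=0$ whenever
$\zeta\ne\eta$ and $q_\lev(\zeta)=q_\lev(\eta)$;
\item[(b)] for all $\zeta$,
\[
(q_\lev(\zeta)-q_\lev(\eta))\,z_\zeta
=\sum_{\alpha\in R_\lev^+}(x_\alpha^+\otimes x_\alpha^-)\,z_{\zeta+\alpha}.
\]
\end{enumerate}
Moreover, $z_\zeta=0$ unless $\eta-\zeta\in Q^+$.
\end{prop}

\begin{proof}
Write $y=f(v_\nu)=\sum_\zeta y_\zeta$, with
$y_\zeta\in M_{\nu-\zeta}\otimes L(\eta)_\zeta$, and let
$\phi=(1\otimes v_\mu^*)g:L(\eta)\to M'$. Then
$z_\zeta=(1\otimes\phi)y_\zeta$. In particular
$z_\eta=\lt f\otimes\lt g$, and $z_\zeta=0$ unless $\zeta$ is a weight of
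$L(\eta)$. Every weight $\zeta\ne\eta$ of $L(\eta)$ satisfies
$\eta-\zeta\in Q^+$ and $q_\lev(\zeta)<q_\lev(\eta)$. This proves (a) and
the last assertion.

Since $x_\alpha^+$ kills $y$, we have
$(x_\alpha^+\otimes x_\alpha^-)y=-(1\otimes x_\alpha^-x_\alpha^+)y$. The
Casimir element of $\lev$ acts on $L(\eta)$ by
$2q_\lev(\eta)-|\rho_\lev|^2$, and on vectors of weight $\zeta$ it equals
$2q_\lev(\zeta)-|\rho_\lev|^2+2\sum_\alpha x_\alpha^-x_\alpha^+$. So
$\sum_\alpha x_\alpha^-x_\alpha^+$ acts on $L(\eta)_\zeta$ by
$q_\lev(\eta)-q_\lev(\zeta)$, and the $y_\zeta$ satisfy (b). The map $\phi$
commutes with each $x_\alpha^-$, because $v_\mu^*$ vanishes on
$x_\alpha^-L(\mu)$. Applying $1\otimes\phi$ gives (b) for $z$.

Finally, (a) and (b) determine $z_\zeta$ from the $z_{\zeta+\alpha}$. Only
finitely many $\zeta$ occur, so uniqueness follows by descending induction.
\end{proof}

\subsection{}\label{limit}

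Now take $\lev=\g$. If $\gamma\in P$ and $\mu\gg0$, then $\mu+\gamma\in P^+$
and, by Lemma \ref{PRV}, each $v\in M_\gamma$ is the leading term of a
unique $f_\mu^v\in H(\mu+\gamma,M,\mu)$.

\begin{cor}
For $v\in M_\gamma$ and $v'\in M'_{\gamma'}$ we have
$\lim_{\mu\to\infty}\lt{f_{\mu+\gamma'}^v*f_\mu^{v'}}=v\otimes v'$.
\end{cor}

\begin{proof}
Apply Proposition \ref{rec} with $\eta=\mu+\gamma'$. The component
$z_{\eta-\kappa}$ lies in $M_{\gamma+\kappa}\otimes M'_{\gamma'-\kappa}$, so
it vanishes for $\kappa$ outside a finite subset of $Q^+$ independent of
$\mu$. For $0\ne\kappa\in Q^+$,
\[
q_\g(\eta)-q_\g(\eta-\kappa)=(\eta+\rho,\kappa)-\tfrac12|\kappa|^2
\longrightarrow\infty.
\]
By (b) and induction on the height of $\kappa$, we get
$z_{\eta-\kappa}\to0$.
\end{proof}

\section{Reduction to a Levi subalgebra}

In this section we prove Theorem \ref{T2}. Except in \S\ref{hom}, $\Psi$ is
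a face and $\xi$ is as in \eqref{xi}.

\subsection{}\label{red}

Say that a finite-dimensional $\g$-module $M$ has \emph{level $k$} if
$(\xi,\beta)\le k$ for all $\beta\in\wt(M)$. Once $k$ is specified, put
$\bar M=\bigoplus_{(\xi,\beta)=k}M_\beta$. This is an $\lev$-submodule,
possibly zero, and it is killed by $\g_\alpha$ whenever $\alpha\in R$ and
$(\xi,\alpha)>0$.

\begin{lem}
Let $M$ have level $k$, and let $\mu,\nu\in P^+$ satisfy $(\xi,\nu-\mu)=k$.
The leading term maps identify both $H(\nu,M,\mu)$ and
$H_\lev(\nu+\delta,\bar M,\mu+\delta)$ with
\[
Y=\{v\in\bar M_{\nu-\mu}:(x_i^+)^{\mu(h_i)+1}v=0\ \ \forall\,i\in J\}.
\]
\end{lem}

\begin{proof}
Let $Y_\g$ and $Y_\lev$ be the two images in
$M_{\nu-\mu}=\bar M_{\nu-\mu}$. Using Lemma \ref{PRV}, we show that
$Y_\g\subset Y_\lev\subset Y\subset Y_\g$.

For $f\in H(\nu,M,\mu)$ and any $\beta\in R^+$, we have
\[
(x_\beta^+)^n\lt f=(-1)^n\bigl(1\otimes v_\mu^*(x_\beta^+)^n\bigr)f(v_\nu).
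\]
This vanishes for $n>\mu(h_\beta)$, since $\mu-n\beta$ is then not a weight
of $V(\mu)$. As $\delta\in P_\lev^+$, we obtain $Y_\g\subset Y_\lev$.

If $i\in J$, then $\alpha_i$ is a simple root of $\lev$ and
$\delta(h_i)=0$. Hence $Y_\lev\subset Y$.

Finally, let $v\in Y$ and $i\notin J$. If $(\xi,\alpha_i)>0$, then
$x_i^+v=0$. If $(\xi,\alpha_i)<0$, then $x_i^-v=0$, and the $h_i$-eigenvalue
of $v$ is $\nu(h_i)-\mu(h_i)\ge-\mu(h_i)$. The representation theory of
$\lie{sl}_2$ then gives $(x_i^+)^{\mu(h_i)+1}v=0$. Thus $Y\subset Y_\g$.
\end{proof}

We obtain an isomorphism
\[
H(\nu,M,\mu)\to H_\lev(\nu+\delta,\bar M,\mu+\delta),\qquad f\mapsto\bar f,
\]
characterized by $\lt{\bar f}=\lt f$. It is natural for maps between modules
of level $k$.

\subsection{}\label{comp}

If $M$ and $M'$ have levels $k$ and $k'$, then $M\otimes M'$ has level
$k+k'$, and $\overline{M\otimes M'}=\bar M\otimes\bar M'$.

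\begin{prop}
Let $f\in H(\nu,M,\eta)$ and $g\in H(\eta,M',\mu)$, where
$(\xi,\nu-\eta)=k$ and $(\xi,\eta-\mu)=k'$. Then
$\overline{f*g}=\bar f*\bar g$.
\end{prop}

\begin{proof}
The element $z=\lt{f*g}$ lies in $\bar M\otimes\bar M'$ and satisfies the
conditions of Proposition \ref{rec} for $\g$. Let
$\alpha\in R^+\setminus R_\lev^+$. If $(\xi,\alpha)>0$, then
$x_\alpha^+\bar M=0$; if $(\xi,\alpha)<0$, then $x_\alpha^-\bar M'=0$. So
only the roots in $R_\lev^+$ contribute to (b). Moreover
$q_\g(\zeta)=q_\lev(\zeta+\delta)$ for all $\zeta$. After shifting
$\mu,\eta,\nu,\zeta$ by $\delta$, we see that $z$ satisfies the conditions
which characterize $\lt{\bar f*\bar g}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
The module $A[k]$ is a quotient of $V^{\otimes k}$. Hence it has level $k$,
and $\overline{A[k]}$ is the image $\bar A[k]$ of $V_\Psi^{\otimes k}$. If
$\gamma\in\Z_+\Psi$, then $d(\gamma)=(\xi,\gamma)$. By Lemma \ref{PRV}, the
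space $H_\lev(\nu+\delta,\bar A[k],\mu+\delta)$ vanishes unless
$\mu\lpsi\nu$ and $k=d(\nu-\mu)$. Therefore $f\mapsto\bar f$ is a graded
linear isomorphism between the two sides. The left side is a subalgebra of
$\A^\g$ because $d$ is additive. The map is multiplicative by Proposition
\ref{comp} and naturality, applied to $A[k]\otimes A[k']\to A[k+k']$.
\end{proof}

\subsection{}\label{hom}

We recall some standard homological facts, in a form which allows infinitely
many idempotents. Let $B=\bigoplus_{\mu,\nu}1_\nu B1_\mu$ be a $\Z_+$-graded
algebra with $B[0]=S=\bigoplus_\mu\C1_\mu$. Put
$B_+=\bigoplus_{k>0}B[k]$ and $T_j(B)=\Tor_j^B(S,S)$. This is the homology
of the bar complex $C_j(B)=B_+\otimes_S\dots\otimes_SB_+$ ($j$ factors),
whose differential is the alternating sum of the multiplications of adjacent
factors.

\begin{lem}
\begin{enumerate}
\item[(i)] $B$ is Koszul if and only if $T_j(B)$ is concentrated in degree
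$j$ for all $j$. Also, $\gldim B=\sup\{j:T_j(B)\ne0\}$.
\item[(ii)] Let $\Psi$ be any set for which $\A_\Psi^\g$ is a subalgebra of
$\A^\g$. If $F$ is interval-closed and $\mu,\nu\in F$, then
$1_\nu T_j(\A_\Psi(F)^\g)1_\mu=1_\nu T_j(\A_\Psi^\g)1_\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
All $S$-bimodules are semisimple, and Nakayama's lemma holds for graded
$B$-bimodules bounded below. Hence $B$ has a graded bimodule resolution with
terms $B\otimes_SW_j\otimes_SB$, whose differentials vanish on applying
$S\otimes_B-\otimes_BS$. It splits as a complex of right modules. Tensoring
with any left module $M$ therefore gives a projective resolution of $M$ with
terms $B\otimes_SW_j\otimes_SM$. Taking $M=S$ shows that
$W_j\cong T_j(B)$, and (i) follows.

For (ii), the complex $1_\nu C_\bullet(\A_\Psi^\g)1_\mu$ involves only the
idempotents $1_\eta$ with $\eta\in[\mu,\nu]_\Psi$.
\end{proof}

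\subsection{}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and (iii)]
Both sides of (ii) vanish unless $\mu\lpsi\nu$. In that case both are
concentrated in degree $k=(\xi,\nu-\mu)$. Let $k_1,\dots,k_j$ be positive
integers with sum $k$. By \eqref{split},
\[
H(\nu,A[k_1]\otimes\dots\otimes A[k_j],\mu)\cong
\bigoplus_{\nu=\eta_0,\eta_1,\dots,\eta_j=\mu}\ \bigotimes_{r=1}^j
H(\eta_{r-1},A[k_r],\eta_r).
\]
In a nonzero summand, $\eta_{r-1}-\eta_r$ is a weight of $A[k_r]$, so
$(\xi,\eta_{r-1}-\eta_r)\le k_r$. Summing over $r$ shows that these are all
equalities. Thus $\eta_{r-1}-\eta_r$ is a sum of $k_r$ elements of $\Psi$,
and each $\eta_r$ lies in $[\mu,\nu]_\Psi\subset F$. Since the product of
$B$ is induced by that of $A$, we obtain an isomorphism of complexes
\[
1_\nu C_\bullet(B)1_\mu\cong H(\nu,C_\bullet(A)[k],\mu).
\]
The functor $H(\nu,-,\mu)$ is exact, so
$1_\nu T_j(B)1_\mu\cong H(\nu,T_j(A)[k],\mu)$. The complex
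$C_\bullet(A)[k]$ consists of modules of level $k$, and the exact functor
$M\mapsto\bar M$ sends it to $C_\bullet(\bar A)[k]$. Hence
$\overline{T_j(A)[k]}=T_j(\bar A)[k]$, and (ii) follows from Lemma
\ref{red}.

Now take $F=P^+$. By (ii), $T_j(B)[k]\ne0$ implies $T_j(\bar A)[k]\ne0$.
Conversely, let $\gamma$ be a weight of $T_j(\bar A)[k]$. For $\mu\gg0$ and
$\nu=\mu+\gamma$, the conditions on $v$ in (ii) hold automatically, so
$T_j(B)[k]\ne0$. Part (iii) now follows from Lemma \ref{hom}(i).
\end{proof}

\section{The adjoint representation}

In this section we prove Theorem \ref{T3}, keeping its notation and
hypotheses.

\subsection{}\label{small}

Let $\sigma$ be the involution of $X$ induced by the flip of
$\g\otimes\g$, and let $X^\pm$ be its eigenspaces, so that $\lie R=X^-$.
Hermitian inner products invariant under a compact form of $\g$ induce an
inner product on $X$ for which $\sigma$ is unitary. Distinct paths are
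orthogonal, since they pass through distinct isotypic components of
$\g\otimes V(\mu)$.

If $m=1$, then $(\wedge^2\g)_\gamma=0$, so $\lie R=0$. Suppose that $m=t=2$.
Write $\gamma=\alpha+\beta$ with $\alpha,\beta\in\Psi$ and
$\beta-\alpha\notin Q^+$. The leading term map identifies $X$ with
$(\g_\alpha\otimes\g_\beta)\oplus(\g_\beta\otimes\g_\alpha)$, so
$\dim X^-=1$. By the last assertion of Proposition \ref{rec},
$\lt{p_\beta}\in\g_\alpha\otimes\g_\beta$. Thus $p_\beta$ is not an
eigenvector of $\sigma$, and neither is the orthogonal vector $p_\alpha$.
After rescaling, $\lie R$ is therefore spanned by $p_\alpha+p_\beta$.

This proves the theorem for $m\le2$. From now on, assume that $m\ge3$ and
$t\ge2$.

\subsection{}\label{roots}

Put $n=\lfloor m/2\rfloor$ and $\Psi'=\{\beta\in R:\gamma-\beta\in R\}$.

\begin{lem}
The set $\Psi'$ is the face defined by $\xi'=\gamma/2$. There are
orthonormal vectors $\epsilon_1,\dots,\epsilon_n$, orthogonal to $\gamma$,
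such that $\Psi'-\gamma/2$ consists of the $\pm\epsilon_i$, together with
$0$ if $m$ is odd. The Levi subalgebra defined by $\xi'$ has an ideal
$\lie s\cong\lie{so}_m$ acting on $U=\bigoplus_{\beta\in\Psi'}\g_\beta$ by
its vector representation.
\end{lem}

\begin{proof}
We first show that $\gamma$ is a sum of two orthogonal long roots. In type
$G_2$ a short root is one third of a sum of two long roots, so it cannot lie
in $\Psi$. In types $B$ and $F_4$, suppose that $\Psi$ contains a short
root. In suitable standard coordinates this root is $e_1$, and the
$e_1\pm e_j$, $j\ge2$, are roots. Then \eqref{xi} forces $\xi=e_1$, so
$\Psi=\{e_1\}\cup\{e_1\pm e_j:j\ge2\}$. Since $m\ge3$, we get
$\gamma=2e_1=(e_1+e_2)+(e_1-e_2)$.

In all remaining cases $\Psi$ consists of long roots. Choose decompositions
$\gamma=\alpha+\alpha'=\beta+\beta'$ with $\beta\notin\{\alpha,\alpha'\}$.
As $\gamma$ is not a weight of $\g$, we have $(\alpha,\alpha')\ge0$. On the
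other hand,
\[
2+(\alpha,\alpha')=\tfrac12|\gamma|^2=(\beta,\gamma)
=(\beta,\alpha)+(\beta,\alpha')\le2.
\]
So in every case $\gamma=\alpha+\alpha'$ with $\alpha,\alpha'$ long and
orthogonal. In particular $|\gamma|^2=4$ and $\g$ is not of type $G_2$.

For $\beta\in R$, the integer $(\beta,\gamma)$ is at most $\sqrt8$, hence at
most $2$. As $|\gamma|^2=4$, it equals $2$ for $\beta\in\Psi'$. Conversely,
let $(\beta,\gamma)=2$. Then either $\beta\in\{\alpha,\alpha'\}$, or
$(\beta,\alpha)=(\beta,\alpha')=1$ and
$\gamma-\beta=-s_\alpha s_{\alpha'}\beta\in R$. This proves the first
assertion.

For $\beta\in\Psi'$, the vector $u=\beta-\gamma/2$ is orthogonal to
$\gamma$, and $|u|^2=|\beta|^2-1\in\{0,1\}$. The set of these $m$ vectors is
stable under $u\mapsto-u$, and their inner products
$(u,u')=(\beta,\beta')-1$ are integers. This proves the second assertion.

Let $\lie s$ be the sum of those simple ideals of the Levi subalgebra which
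act nontrivially on $U$. Its roots are the differences $\beta-\beta'$ of
elements of $\Psi'$ which lie in $R$. If $u\ne\pm u'$, then
$(\beta,\beta')=1$, so $\beta-\beta'$ is a root. The vectors $2\epsilon_i$
are too long to be roots. The roots of $\lie s$ are therefore the
$\pm\epsilon_i\pm\epsilon_j$, $i\ne j$, together with the $\pm\epsilon_i$ if
$m$ is odd. Thus $\lie s\cong\lie{so}_m$, and $U$ has the character of the
vector representation.
\end{proof}

Choose signs and numbering so that
$(\rho,\epsilon_1)>\dots>(\rho,\epsilon_n)\ge0$. Then $R^+$ induces the
standard positive system of $\lie s$. For even $m$, we have
$\beta_0-\beta_0'=\pm2\epsilon_n$ in \eqref{hyper}.

\subsection{}\label{brauer}

Apply Section 3 to the face $\Psi'$, with $\lev$ and $\delta$ defined by
$\xi'$. The modules $L(\mu+\delta)$ and $L(\nu+\delta)$ differ by the
character $\gamma$ of $\lev$, and the centralizer of $\lie s$ in $\lev$ acts
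on $U$ by the character $\gamma/2$. So Lemma \ref{red} gives an isomorphism
\[
X\cong\Hom_{\lie s}(L,U\otimes U\otimes L),
\]
compatible with $\sigma$. Here $L$ is the simple $\lie s$-module of highest
weight $\lambda=\sum\lambda_i\epsilon_i$, where
\[
\lambda_i=(\mu+\delta,\epsilon_i),\qquad
l_i:=\lambda_i+\tfrac m2-i=(\mu+\rho,\epsilon_i).
\]

We now index the paths and the numbers $w_\beta$ by $u=\beta-\gamma/2$. Let
$T$ be the set of those $u$ for which there is a path, so that $|T|=t$. By
Proposition \ref{comp}, the isomorphism carries \eqref{paths} to the
analogous decomposition for $\lie s$. Thus
$U\otimes L=\bigoplus_{u\in T}L_u$, with $L_u$ simple of highest weight
$\lambda+u$, and $p_u$ has image in $U\otimes L_u$.

The invariant symmetric form on $U$ identifies $X$ with
$\End_{\lie s}(U\otimes L)$. We normalize $p_u$ to be the projection onto
$L_u$. Let $E$ be the operator on $X$ induced by the composite
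$U\otimes U\to\C\to U\otimes U$ of the form and its dual. On
$\End_{\lie s}(U\otimes L)$ it is given by the partial trace over $U$, so
\begin{equation}\label{E}
Ep_u=\frac{\dim L_u}{\dim L}\sum_{u'\in T}p_{u'}.
\end{equation}
In particular $E$ has rank one. Also $EX^-=0$, since $E\sigma=E$. Define
$y\in\End X$ by $yp_u=w_up_u$, and note that
\[
w_{\pm\epsilon_i}=\tfrac12\pm l_i,\qquad w_0=0.
\]
The identity below is a form of a defining relation of Nazarov's affine
Brauer algebra \cite{N}. The $w_u$ are the translated conformal weights of
\cite{CGH}. For orthogonal Lie algebras, $\dim X^-$ is the known number of
independent Weitzenb\"ock formulas \cite{Br,SW}; we recover it below.

\begin{lem}
We have $\sigma y+y\sigma=E-1$. Consequently:
\begin{enumerate}
\item[(i)] no $p_u$ is an eigenvector of $\sigma$;
\item[(ii)] $(y-\frac12)X^-\subset X^+$ and
$(y+\frac12)(X^+\cap\ker E)\subset X^-$;
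\item[(iii)] if $x\in X^-$ and $Eyx=0$, then $y^2x\in X^-$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega\in\lie s\otimes\lie s$ be the Casimir tensor, and let
$\Omega_{ab}$ be the operator on $X$ given by its action on factors $a,b$ of
$U\otimes U\otimes L$. The Casimir element acts on $U$ by $m-1$. Comparing
its actions on the source and target of an element of $X$ gives
\[
\Omega_{12}+\Omega_{13}+\Omega_{23}=-(m-1).
\]
Its eigenvalues on $L_u$ and on $L$ differ by $2w_u$. Hence
$y=\Omega_{23}+\frac{m-1}2$ and $\sigma y\sigma=\Omega_{13}+\frac{m-1}2$.
On the traceless symmetric, the antisymmetric and the invariant tensors in
$U\otimes U$, the operator $\Omega$ acts by $1$, $-1$ and $1-m$
respectively, so $\Omega_{12}=\sigma-E$. Therefore
$y+\sigma y\sigma=E-\sigma$, and we multiply by $\sigma$ to get the
identity.

If $\sigma p_u=\pm p_u$, then $Ep_u=(1\pm2w_u)p_u$. This contradicts
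\eqref{E}, since $t\ge2$, and proves (i). For $x\in X^\pm\cap\ker E$ the
identity reads $\sigma yx=-x\mp yx$, which gives (ii). Applying the identity
twice gives $\sigma y^2=y^2\sigma+Ey-yE$, which implies (iii).
\end{proof}

\subsection{}\label{distinct}

\begin{lem}
If $(\mu,\gamma)$ is not exceptional, the numbers $w_u^2$, $u\in T$, are
distinct. If it is exceptional, then $\lambda_{n-1}>\lambda_n=0$,
$\pm\epsilon_n\in T$ and $t\ge4$.
\end{lem}

\begin{proof}
If $m$ is even, we may change the sign of $\epsilon_n$ without changing the
positive system. So assume that $l_n\ge0$. For $i<n$,
\[
|w_{\epsilon_i}|=l_i+\tfrac12>|w_{-\epsilon_i}|=l_i-\tfrac12
\ge l_{i+1}+\tfrac12=|w_{\epsilon_{i+1}}|.
\]
Equality in the weak inequality means $\lambda_i=\lambda_{i+1}$. Then
$\lambda-\epsilon_i$ is not dominant, so $-\epsilon_i\notin T$. If $l_n>0$,
then $l_n\ge\frac12$ and
$|w_{\epsilon_n}|>|w_{-\epsilon_n}|=l_n-\frac12$. This always applies for
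odd $m$; in that case $w_{-\epsilon_n}=w_0$ only if $\lambda_n=0$, and then
$-\epsilon_n\notin T$. So a coincidence among the $w_u^2$, $u\in T$,
requires that $m$ be even, $l_n=0$ and $\pm\epsilon_n\in T$.

Suppose that $m$ is even and $l_n=\lambda_n=0$, which is condition
\eqref{hyper}. As $U$ is minuscule, $u\in T$ if and only if $\lambda+u$ is
dominant. Thus $T$ consists of $\epsilon_1$, of the pairs
$-\epsilon_i,\epsilon_{i+1}$ with $i<n$ and $\lambda_i>\lambda_{i+1}$, and
of $-\epsilon_n$ if $\lambda_{n-1}>0$. Hence $t$ is even if and only if
$\lambda_{n-1}>0$, if and only if $\pm\epsilon_n\in T$. In that case
$t\ge4$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $s=\dim X^-$. Suppose first that $(\mu,\gamma)$ is not exceptional. By
Lemma \ref{distinct}, every eigenvector of $y$ or of $y^2$ is a multiple of
a path. By Lemma \ref{brauer}(i), both maps in Lemma \ref{brauer}(ii) are
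then injective. Since $E$ has rank one, $s\le\dim X^+\le s+1$, and so
$s=\lfloor t/2\rfloor$.

The conditions $Ey^{2k+1}x=0$, $0\le k\le s-2$, amount to $s-1$ linear
equations, so they have a nonzero solution $x\in X^-$. By Lemma
\ref{brauer}(iii), the vectors $x,y^2x,\dots,y^{2s-2}x$ lie in $X^-$. If
they were linearly dependent, then $X^-$ would contain a nonzero
$y^2$-stable subspace, and hence a path. So they form a basis of $X^-$. If
the coefficient of some $p_u$ in $x$ were zero, then $p_u$ would be
orthogonal to $X^-$ and would lie in $X^+$, which is impossible. We may
therefore rescale the paths so that $x=\sum p_u$, and this gives the
asserted basis. All maximal minors of the matrix
$(w_u^{2k})_{0\le k<s,\,u\in T}$ are nonzero Vandermonde determinants, so
$\lie R$ is generic.

Now suppose that $(\mu,\gamma)$ is exceptional. Then $l_n=0$ and $l_i\ge2$
for $i<n$. Hence $y+\frac12$ is invertible, and $\ker(y-\frac12)$ is spanned
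by $p_{\epsilon_n}$ and $p_{-\epsilon_n}$. By Lemma \ref{brauer}(i), this
kernel meets $X^-$ in a space of dimension at most one. Lemma
\ref{brauer}(ii) now gives $|s-\dim X^+|\le1$, and since $t$ is even,
$s=t/2$.

The modules $L_{\pm\epsilon_n}$ are interchanged by a diagram automorphism,
so they have the same dimension. By \eqref{E}, the vector
$x=p_{\epsilon_n}-p_{-\epsilon_n}$ satisfies $Ex=0$. As $yx=\frac12x$, Lemma
\ref{brauer} gives
\[
(y+\tfrac12)\sigma x=-x=-(y+\tfrac12)x.
\]
Thus $x\in\lie R$. Since $t\ge4$, a generic subspace of dimension $t/2$
meets the span of two paths trivially. So $\lie R$ is not generic.
\end{proof}

\section{Koszulity and faces}

In this section we prove Theorem \ref{T1}. Throughout, $A=\Sym V$,
$\Sigma=\Z_+\Psi$ and $N=N_\Psi$. In \S\S\ref{add}--\ref{face}, $\Psi$ is a
nonempty set of nonzero weights satisfying condition (d) of that theorem.

\subsection{}\label{add}

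\begin{lem}
We have $d(\gamma+\gamma')=d(\gamma)+d(\gamma')$ for all
$\gamma,\gamma'\in\Sigma$.
\end{lem}

\begin{proof}
Choose nonzero $a\in A[d(\gamma)]_\gamma$ and
$a'\in A[d(\gamma')]_{\gamma'}$. For $\mu\gg0$, the elements
$f_{\mu+\gamma'}^a$ and $f_\mu^{a'}$ lie in
$\A_\Psi([\mu,\mu+\gamma+\gamma']_\Psi)^\g$. By Corollary \ref{limit}, the
leading term of their product tends to $aa'\ne0$. By (d), we can choose
$\mu$ so that this product is nonzero and lies in the same subspace. Its
degree $d(\gamma)+d(\gamma')$ must then equal $d(\gamma+\gamma')$.
\end{proof}

The elements of $\Sigma$ with $d=1$ are exactly those of $\Psi$. Hence every
expression of $\gamma$ as a sum of elements of $\Psi$ has $d(\gamma)$ terms,
and $\gamma$ has only finitely many decompositions into nonzero elements of
$\Sigma$. Moreover,
\[
D=\bigoplus_{\gamma\in\Sigma}A[d(\gamma)]_\gamma
\]
is a graded subalgebra of $A$ containing $\Sym V_\Psi$, and $D[1]=V_\Psi$.
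Let $h(z)=\sum_k(\dim D[k])z^k$ be its Hilbert series.

\subsection{}\label{poly}

\begin{prop}
The power series $1/h(z)$ is a polynomial of degree at most $N$.
\end{prop}

\begin{proof}
Expanding $1/h=\sum_j(-1)^j(h-1)^j$, we get
$1/h(z)=\sum_{\gamma\in\Sigma}c(\gamma)z^{d(\gamma)}$, where
\[
c(\gamma)=\sum_{j\ge0}(-1)^j\dim K_j(\gamma),\qquad
K_j(\gamma)=\bigoplus_{\substack{\gamma_1+\dots+\gamma_j=\gamma\\
\gamma_r\in\Sigma\setminus\{0\}}}
D_{\gamma_1}\otimes\dots\otimes D_{\gamma_j}.
\]
Fix $\gamma$ with $k=d(\gamma)>N$. We must show that $c(\gamma)=0$.

Let $\mu\to\infty$ along a sequence given by (d), and put
$B_\mu=\A_\Psi([\mu,\mu+\gamma]_\Psi)^\g$. Only finitely many partial sums
$\gamma_r+\dots+\gamma_j$ occur above. So for $\mu\gg0$ all the weights
$\mu+\gamma_r+\dots+\gamma_j$ are dominant, and by \S\ref{limit}, taking the
leading term of each tensor factor gives isomorphisms of vector spaces
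\[
1_{\mu+\gamma}C_j(B_\mu)1_\mu\cong K_j(\gamma).
\]
In this way the bar differential becomes a differential $\partial_\mu$ on
the fixed finite-dimensional space $K_\bullet(\gamma)$. This complex has
internal degree $k$, and $K_j(\gamma)=0$ for $j>k$. Since $B_\mu$ is Koszul,
its homology vanishes for $j\ne k$. Taking Euler characteristics,
\begin{equation}\label{euler}
c(\gamma)=(-1)^k\dim\ker\bigl(\partial_\mu:K_k(\gamma)\to
K_{k-1}(\gamma)\bigr).
\end{equation}

By Corollary \ref{limit}, the map in \eqref{euler} converges to
\[
\partial_\infty:(V_\Psi^{\otimes k})_\gamma\longrightarrow
\bigoplus_{r=1}^{k-1}
\bigl(V_\Psi^{\otimes(r-1)}\otimes D[2]\otimes
V_\Psi^{\otimes(k-r-1)}\bigr)_\gamma,
\]
whose $r$th component is, up to sign, multiplication of the factors $r$ and
$r+1$ in $\Sym V$. The kernel of $\partial_\infty$ consists of alternating
tensors, so it is zero because $k>\dim V_\Psi$. Injectivity is an open
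condition on linear maps between finite-dimensional spaces. Hence the map in
\eqref{euler} is injective for $\mu\gg0$, and $c(\gamma)=0$.
\end{proof}

The semicontinuity used here is familiar from the deformation theory of
quadratic algebras; see \cite[Chapter 6]{PP}.

\subsection{}\label{face}

\begin{prop}
We have $D=\Sym V_\Psi$, and $\Psi$ is a face.
\end{prop}

\begin{proof}
Since $\Sym V_\Psi\subset D\subset\Sym V$, the series $h(z)$ converges for
$0\le z<1$, and there $h(z)\ge(1-z)^{-N}$. The polynomial $p=1/h$ thus
satisfies
\[
0<p(z)\le(1-z)^N,\qquad0\le z<1.
\]
So $p$ vanishes to order at least $N$ at $z=1$. As $\deg p\le N$ and
$p(0)=1$, we conclude that $p=(1-z)^N$. Hence $D=\Sym V_\Psi$.

The rest of the argument is a version of the characterization of faces due
to Khare and Ridenour \cite{KR}. Let $b$ be the average of the elements of
$\Psi$. Let $\Phi$ be the set of weights on the smallest face of the weight
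polytope, proper or not, which contains $b$. Then $\Psi\subset\Phi$, and $b$
lies in the relative interior of the convex hull of $\Phi$. All these points
are rational, so $b=\sum_{\beta\in\Phi}c_\beta\beta$ for some positive
rational numbers $c_\beta$ with sum $1$.

Choose a positive integer $k$ such that $k/|\Psi|$ and all the $kc_\beta$
are integers, and choose nonzero $a_\beta\in V_\beta$. Then $kb\in\Sigma$
and $d(kb)=k$, so
\[
\prod_{\beta\in\Phi}a_\beta^{kc_\beta}\in A[k]_{kb}\subset D=\Sym V_\Psi.
\]
This forces $\Phi\subset\Psi$, and hence $\Phi=\Psi$. Finally,
$\Psi\ne\wt(V)$, since otherwise $\sum_\beta(\dim V_\beta)\beta=0$ would
contradict Lemma \ref{add}. So the face is proper.
\end{proof}

\subsection{}\label{convex}

One more observation is needed for the statements on global dimension.

\begin{lem}
Let $\Psi$ be a face. If $\mu,\nu\in P^+$, $\eta\in P$ and
$\mu\lpsi\eta\lpsi\nu$, then $\eta(h_i)\ge0$ for all $i\notin J$.
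\end{lem}

\begin{proof}
For $\beta\in\Psi$, applying \eqref{xi} to the weight
$\beta-\beta(h_i)\alpha_i$ gives $\beta(h_i)(\xi,\alpha_i)\ge0$. So
$\eta(h_i)\ge\mu(h_i)$ if $(\xi,\alpha_i)>0$, and $\eta(h_i)\ge\nu(h_i)$ if
$(\xi,\alpha_i)<0$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\Psi$ is a face, then $\bar A=\Sym V_\Psi$. By the Koszul complex,
$\Tor_j^{\bar A}(\C,\C)$ is the $\lev$-module $\wedge^jV_\Psi$, placed in
degree $j$. So (a) implies (b) by Theorem \ref{T2}(iii). Lemma \ref{hom}
shows that (b) implies (c), and (c) clearly implies (d). By Proposition
\ref{face}, (d) implies (a).

The formula for the global dimension follows from Theorem \ref{T2}(ii) and
Lemma \ref{hom}(i). We have $\wedge^jV_\Psi=0$ for $j>N$, while
$\wedge^NV_\Psi$ is a one-dimensional $\lev$-module of weight
$\lambda_\Psi$. In particular, for $i\in J$ it is killed by $x_i^+$, and
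$\lambda_\Psi(h_i)=0$. Hence the global dimension is at most $N$, and it
equals $N$ exactly when $F$ contains two weights $\eta$ and
$\eta+\lambda_\Psi$.

If $\eta,\eta+\lambda_\Psi\in(\mu\lpsi)$, then
$\mu\lpsi\mu+\lambda_\Psi\lpsi\eta+\lambda_\Psi$. Lemma \ref{convex},
together with $\lambda_\Psi(h_i)=0$ for $i\in J$, gives
$\mu+\lambda_\Psi\in P^+$. Conversely, if $\mu+\lambda_\Psi\in P^+$, we can
take $\eta=\mu$. The set $(\lpsi\nu)$ is treated in the same way, using
$\eta\lpsi\nu-\lambda_\Psi\lpsi\nu$. Lastly, if
$\eta,\eta+\lambda_\Psi\in[\mu,\nu]_\Psi$, then
$\mu+\lambda_\Psi\lpsi\nu$. Conversely, this relation implies
$\mu+\lambda_\Psi\in P^+$ by Lemma \ref{convex} as before, and we can again
take $\eta=\mu$.
\end{proof}

\begin{rem}
One cannot shorten the proof by arguing that products of degree one elements
span no more in $\A_\Psi^\g$ than they do in $D$. Let $\g=\lie{sl}_3$,
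$V=\Sym^2\C^3$ and $\Psi=\{2e_1,2e_2\}$, where the $e_i$ are the weights of
$\C^3$. Let $a,b,c\in V$ be nonzero vectors of weights $2e_1$, $e_1+e_2$,
$2e_2$. Then $D_{2e_1+2e_2}$ has basis $ac,b^2$, and $b^2\notin D[1]^2$. For
$\mu\gg0$, however, Proposition \ref{rec} shows that the products
$f_{\mu+2e_2}^af_\mu^c$ and $f_{\mu+2e_1}^cf_\mu^a$ span the corresponding
two-dimensional component of $\A_\Psi^\g$: the first has leading term $ac$,
and the leading term of the second involves $b^2$. By Theorem \ref{T1}, this
algebra is nevertheless not Koszul.
\end{rem}

\begin{thebibliography}{ABRR}

\bibitem[ABRR]{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy and Ph.~Roche,
\emph{Universal solutions of quantum dynamical Yang--Baxter equations},
Lett. Math. Phys. \textbf{44} (1998), 201--214.

\bibitem[Br]{Br} T.~Branson, \emph{Stein--Weiss operators and ellipticity},
J. Funct. Anal. \textbf{151} (1997), 334--383.

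\bibitem[CGH]{CGH} D.~M.~J.~Calderbank, P.~Gauduchon and M.~Herzlich,
\emph{Refined Kato inequalities and conformal weights in Riemannian
geometry}, J. Funct. Anal. \textbf{173} (2000), 214--255.

\bibitem[CG]{CG} V.~Chari and J.~Greenstein, \emph{A family of Koszul
algebras arising from finite-dimensional representations of simple Lie
algebras}, Adv. Math. \textbf{220} (2009), 1193--1221.

\bibitem[CKR]{CKR} V.~Chari, A.~Khare and T.~Ridenour, \emph{Faces of
polytopes and Koszul algebras}, J. Pure Appl. Algebra \textbf{216} (2012),
1611--1625.

\bibitem[EE]{EE} B.~Enriquez and P.~Etingof, \emph{Quantization of classical
dynamical $r$-matrices with nonabelian base}, Comm. Math. Phys.
\textbf{254} (2005), 603--650.

\bibitem[ES]{ES} P.~Etingof and O.~Schiffmann, \emph{Lectures on the
dynamical Yang--Baxter equations}, arXiv:math/9908064.

\bibitem[G]{G} J.~Greenstein, \emph{Quivers with relations arising from
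Koszul algebras of $\g$-invariants}, J. Algebra \textbf{322} (2009);
arXiv:0810.1532.

\bibitem[GM]{GM} J.~Greenstein and V.~Mazorchuk, \emph{Koszul duality for
semidirect products and generalized Takiff algebras}, Algebr. Represent.
Theory \textbf{20} (2017); arXiv:1505.05471.

\bibitem[KR]{KR} A.~Khare and T.~Ridenour, \emph{Faces of weight polytopes
and a generalization of a theorem of Vinberg}, Algebr. Represent. Theory
\textbf{15} (2012), 593--611.

\bibitem[N]{N} M.~Nazarov, \emph{Young's orthogonal form for Brauer's
centralizer algebra}, J. Algebra \textbf{182} (1996), 664--693.

\bibitem[PRV]{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. (2) \textbf{85} (1967), 383--429.

\bibitem[PP]{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic
algebras}, University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

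\bibitem[Re]{Re} N.~Ressayre, \emph{Reductions for branching coefficients},
arXiv:1102.0196.

\bibitem[Ro]{Ro} M.~Roth, \emph{Reduction rules for Littlewood--Richardson
coefficients}, arXiv:1004.5133.

\bibitem[SW]{SW} U.~Semmelmann and G.~Weingart, \emph{The Weitzenb\"ock
machine}, Compos. Math. \textbf{146} (2010); arXiv:math/0702031.

\end{thebibliography}
\end{document}
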